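\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\iprod}[2]{\langle #1|#2\rangle}
\newcommand{\Lin}{\mathscr L}
\newcommand{\de}{\mathrm d}
\newcommand{\vx}{\mathsf v}
\newcommand{\wx}{\mathsf w}
\newcommand{\ed}{\mathsf e}
\newcommand{\Vx}{\mathsf V}
\newcommand{\Ed}{\mathsf E}

\begin{document}

\title[Norm convergence via a Cayley transform]{Norm convergence on varying
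Hilbert spaces via a Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mugnolo, Nittka and Post proved that quasi-unitary equivalence of sectorial
forms on different Hilbert spaces controls the functional calculus, the
spectrum and the eigenvalue multiplicities of the associated operators. We
give a short proof of these results. The errors to be estimated are the four
entries of one operator matrix. A Cayley transform built from the
identification operators turns this matrix into the difference of two operators
on a single space, so that spectral convergence follows from a Neumann series.
The rate of convergence is preserved, and no connectedness assumption is needed.
Finally, we derive their main application, the convergence of Robin Laplacians
on thin tubes towards a metric graph, from one approximation lemma.
\end{abstract}

\maketitle

\section{Introduction}

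On a fixed Hilbert space, the basic consequences of norm resolvent convergence
are easy to obtain: invertibility is stable under small perturbations, and close
projections have equal rank, see Kato~\cite{Kato}. If the operators act on
different spaces, their resolvents can only be compared through identification
operators. These are typically far from invertible, and the classical arguments
do not apply as they stand.

Post~\cite{Post} introduced quasi-unitary equivalence to handle this situation
for non-negative forms. Mugnolo, Nittka and Post~\cite{MNP} extended the theory
to sectorial forms. Their spectral results rest on an a priori resolvent bound,
which is propagated through a connected subset of the resolvent set, and on
separate lower bounds for the identification operators on spectral subspaces.
R\"osler~\cite{Roesler} carried the first of these arguments over to closed
operators, again under connectedness assumptions. For a recent treatment of the
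self-adjoint case with asymptotically unitary identifications, see~\cite{TWXZ}.

Closest to the present note is the work of Post and Zimmer~\cite{PZ1,PZ2}, from
which we take the idea of returning to a common space. They embed both spaces
isometrically by means of the defect operators of a contractive identification
operator. Together with results for subspaces of a fixed space, such as
B\"ogli's~\cite{Boegli}, this already excludes spectral pollution without
connectedness. In general, however, the passage in~\cite{PZ1} loses speed of
convergence, and~\cite{PZ2} avoids the loss by modifying the definition of
quasi-unitary equivalence.

We replace this construction by a product of $2\times2$ matrices
(Lemma~\ref{lem:cayley}). It involves no operator square roots, applies directly
to the two identification operators of~\cite{MNP}, and keeps the rate. It is a
variant of the familiar rotation that makes $B\oplus0$ similar to $0\oplus B$;
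we have not found it in the literature on varying spaces.

The article is organised as follows. Section~\ref{sec:notation} recalls the
setting. In Section~\ref{sec:calculus} we prove one resolvent estimate, valid up
to the vertex of the sector, and integrate it to obtain convergence of the
functional calculus (Theorem~\ref{thm:calculus}, which contains
\cite[Thm.~3.7]{MNP}). In Section~\ref{sec:spectrum} the Cayley transform yields
convergence of the spectrum and of the multiplicities
(Theorems~\ref{thm:spectrum} and~\ref{thm:eigenvalues}, which contain
\cite[Thms.~3.12 and~3.17]{MNP}). Section~\ref{sec:tubes} treats the shrinking
tubes (Theorem~\ref{thm:tubes}, which is \cite[Thm.~5.9]{MNP}). No result on
varying spaces is used in the proofs.

\section{Notation}\label{sec:notation}

The index $j$ stands for $0$ or $\eps$. Let $V_j\subset H_j$ be complex Hilbert
spaces with $V_j$ dense in $H_j$, and let $a_j$ be a sesquilinear form on $V_j$.
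A norm without subscript is that of $H_j$, or the operator norm between such
spaces. We assume that the forms are \emph{equi-elliptic}, i.e.,
\[
 |a_j(u,v)|\le M\norm[V_j]u\norm[V_j]v,\quad
 \Re a_j(u,u)+\omega\norm u^2\ge\alpha\norm[V_j]u^2,\quad
 \norm u\le c_V\norm[V_j]u
\]
for all $u,v\in V_j$, with $M,\alpha,c_V>0$ and $\omega\in\mathbb R$ independent
of $j$. The associated operator $A_j$ is given by
$\iprod{A_ju}v=a_j(u,v)$ for all $v\in V_j$. Its adjoint is associated with the
form $\overline{a_j(v,u)}$, which has the same constants. We write
\begin{gather*}
 R_j(z)\coloneqq(z-A_j)^{-1},\qquad S_j\coloneqq(\omega+1+A_j)^{-1},\\
 \Sigma_\theta\coloneqq\{z\ne0:|\arg z|<\theta\},\qquad
 \theta_0\coloneqq\arctan(M/\alpha).
\end{gather*}

\begin{definition}[{\cite[Def.~2.3]{MNP}}]\label{def:que}
The forms $a_0$ and $a_\eps$ are \emph{$\delta$-$\kappa$-quasi-unitarily
equivalent} if there are bounded operators $J\colon H_0\to H_\eps$,
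$J'\colon H_\eps\to H_0$, $J_1\colon V_0\to V_\eps$ and
$J_1'\colon V_\eps\to V_0$ such that
\begin{subequations}
\begin{gather}
 \norm[\Lin(V_0,H_\eps)]{J-J_1}\le\delta,\qquad
 \norm[\Lin(V_\eps,H_0)]{J'-J_1'}\le\delta,\label{A1}\\
 \norm{J'-J^*}\le\delta,\label{A2}\\
 \norm[\Lin(V_0,H_0)]{1-J'J}\le\delta,\qquad
 \norm[\Lin(V_\eps,H_\eps)]{1-JJ'}\le\delta,\label{A3}\\
 \norm J\le\kappa,\qquad\norm{J'}\le\kappa,\label{A4}\\
 |a_\eps(J_1f,u)-a_0(f,J_1'u)|\le\delta\norm[V_0]f\norm[V_\eps]u
 \qquad(f\in V_0,\ u\in V_\eps).\label{A5}
\end{gather}
\end{subequations}
An equi-elliptic family $(a_\eps)_{\eps>0}$ \emph{converges} to $a_0$ if this
holds with fixed $\kappa$ and with $\delta=\delta_\eps\to0$ as $\eps\to0$.
\end{definition}

There are four ways to compare $B_0\in\Lin(H_0)$ with $B_\eps\in\Lin(H_\eps)$.
We collect them in the operator
\[
 \Delta(B_0,B_\eps)\coloneqq
 \begin{pmatrix}
  B_0-J'B_\eps J & B_0J'-J'B_\eps\\
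  JB_0-B_\eps J & JB_0J'-B_\eps
 \end{pmatrix}
 \qquad\text{on }H_0\oplus H_\eps.
\]
It is linear in the pair $(B_0,B_\eps)$, and its norm lies between the maximum
and the sum of the norms of its entries.

We write $x\lesssim y$ for $x\le Cy$, where $C$ may depend on
$M,\alpha,\omega,c_V,\kappa$ and on the data fixed in the statement at hand, but
not on $\eps$, $\delta$ or $z$.

\section{Abstract results}

Throughout this section, $a_0$ and $a_\eps$ are equi-elliptic and
$\delta$-$\kappa$-quasi-unitarily equivalent.

\subsection{Functional calculus}\label{sec:calculus}

We begin with the usual resolvent bounds for a single form. Set
$r(z)\coloneqq(1+|z|)^{-1/2}$.

\begin{lemma}\label{lem:sector}
Let $\theta\in(\theta_0,\pi]$. Every $z\notin\Sigma_\theta-\omega$ belongs to
$\varrho(A_j)$, and
\[
 \norm{R_j(z)}\lesssim r(z)^2,\qquad
 \norm[\Lin(H_j,V_j)]{R_j(z)}\lesssim r(z),\qquad
 \norm{A_jR_j(z)}\lesssim1.
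\]
The same holds with $A_j^*$ and $R_j(z)^*$ in place of $A_j$ and $R_j(z)$.
\end{lemma}

\begin{proof}
For $u\in V_j$ let $p=a_j(u,u)+\omega\norm u^2$ and $q=(z+\omega)\norm u^2$.
Then $|\Im p|\le(M/\alpha)\Re p$, so $p$ and $q$, if non-zero, enclose an angle
of at least $\theta-\theta_0$. Hence
$|p-q|\ge(|p|+|q|)\sin\frac{\theta-\theta_0}2$, and therefore
\[
 \norm[V_j]u^2+(1+|z|)\norm u^2\lesssim\bigl|a_j(u,u)-z\norm u^2\bigr|.
\]
The Lax--Milgram theorem gives $z\in\varrho(A_j)$. For $u=R_j(z)f$ the right-hand
side is at most $\norm f\norm u$. This proves the first two bounds, and the third
follows from $A_jR_j(z)=zR_j(z)-1$. For the adjoints, use the adjoint form and
$\bar z$.
\end{proof}

The splitting into three terms in the next proof is the one Post uses for the
resolvent at $-1$ in \cite[App.~A]{Post}. It works for all $z$ at once because
$z$ cancels before anything is estimated.

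\begin{proposition}\label{prp:key}
Let $\theta\in(\theta_0,\pi]$. Then
\[
 \norm{\Delta(R_0(z),R_\eps(z))}\lesssim\delta\,r(z)
 \qquad\text{for all }z\notin\Sigma_\theta-\omega.
\]
In particular, taking $z=-\omega-1$, we have
$\norm{\Delta(S_0,S_\eps)}\lesssim\delta$.
\end{proposition}

\begin{proof}
We omit the argument $z$ and write $X\approx Y$ for
$\norm{X-Y}\lesssim\delta r$. Let $f\in H_0$ and $u\in H_\eps$, and put $g=R_0f$
and $v=R_\eps^*u$. Since $f=zg-A_0g$ and $u=\bar zv-A_\eps^*v$,
\begin{multline*}
 \iprod{(R_\eps J-JR_0)f}u=\iprod{Jg}{A_\eps^*v}-\iprod{A_0g}{J^*v}\\
 =\iprod{(J-J_1)g}{A_\eps^*v}
 +\bigl(a_\eps(J_1g,v)-a_0(g,J_1'v)\bigr)
 +\iprod{A_0g}{(J_1'-J^*)v}.
\end{multline*}
By \eqref{A1}, \eqref{A2}, \eqref{A5} and Lemma~\ref{lem:sector}, each of the
three terms is $\lesssim\delta r\norm f\norm u$ in modulus. Thus
$R_\eps J\approx JR_0$.

By \eqref{A3} and Lemma~\ref{lem:sector} we have $J'JR_0\approx R_0$ and
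$JJ'R_\eps^*\approx R_\eps^*$. As $\norm{(JJ')^*-JJ'}\le2\kappa\delta$, taking
adjoints in the latter gives $R_\eps JJ'\approx R_\eps$. The remaining three
entries now follow:
\begin{gather*}
 R_0\approx J'JR_0\approx J'R_\eps J,\qquad
 R_\eps\approx R_\eps JJ'\approx JR_0J',\\
 J'R_\eps\approx J'JR_0J'\approx R_0J'.\qedhere
\end{gather*}
\end{proof}

Let $\theta\in(\theta_0,\pi]$. Denote by $H^\infty(\Sigma_\theta-\omega)$ the
bounded holomorphic functions on $\Sigma_\theta-\omega$, and by
$H^\infty_{00}(\Sigma_\theta-\omega)$ those among them that are
$\mathrm O(|z|^{-\mu})$ at infinity for some $\mu>1/2$. For $\psi$ in the latter
class,
\begin{equation}\label{eq:dunford}
 \psi(A_j)=\frac1{2\pi\mathrm i}\int_{\partial\Sigma_{\theta'}-\omega}
 \psi(z)R_j(z)\,\de z,\qquad\theta_0<\theta'<\theta.
\end{equation}
For $\phi\in H^\infty(\Sigma_\theta-\omega)$ we may decrease $\theta$ so that
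$\theta<\pi$. Then $\psi(z)\coloneqq\phi(z)/(\omega+1+z)$ is of class
$H^\infty_{00}$, and $\phi(A_j)$ is determined by $\phi(A_j)S_j=\psi(A_j)$. As
in~\cite{MNP}, we use the standard fact that operators associated with such forms
have a bounded $H^\infty$-calculus, namely
\begin{equation}\label{eq:bounded}
 \norm{\phi(A_j)}\le(2+2/\sqrt3)\norm[\infty]\phi,
\end{equation}
see \cite[Cor.~7.1.17]{Haase}. It is needed only for functions outside
$H^\infty_{00}$.

\begin{theorem}\label{thm:calculus}
Let $\theta\in(\theta_0,\pi]$.
\begin{enumerate}[(i)]
\item If $\psi\in H^\infty_{00}(\Sigma_\theta-\omega)$, then
$\norm{\Delta(\psi(A_0),\psi(A_\eps))}\lesssim\delta$. In particular,
$\norm{J\psi(A_0)J'-\psi(A_\eps)}\lesssim\delta$.
\item If $\phi\in H^\infty(\Sigma_\theta-\omega)$, then
\begin{align*}
 \norm{J\phi(A_0)J'u-\phi(A_\eps)u}&\lesssim\delta\norm{(\omega+1+A_\eps)u}
 &&(u\in D(A_\eps)),\\
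 \norm{\phi(A_0)f-J'\phi(A_\eps)Jf}&\lesssim\delta\norm{(\omega+1+A_0)f}
 &&(f\in D(A_0)).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $|\psi|\,r$ is integrable along the contour in \eqref{eq:dunford}, part~(i)
follows by integrating Proposition~\ref{prp:key}. For (ii), let
$\psi(z)=\phi(z)/(\omega+1+z)$ as above. Then
\begin{align*}
 \bigl(J\phi(A_0)J'-\phi(A_\eps)\bigr)S_\eps
 &=\bigl(J\psi(A_0)J'-\psi(A_\eps)\bigr)+J\phi(A_0)(J'S_\eps-S_0J'),\\
 \bigl(\phi(A_0)-J'\phi(A_\eps)J\bigr)S_0
 &=\bigl(\psi(A_0)-J'\psi(A_\eps)J\bigr)+J'\phi(A_\eps)(S_\eps J-JS_0).
\end{align*}
Both right-hand sides have norm $\lesssim\delta$ by (i),
Proposition~\ref{prp:key} and \eqref{eq:bounded}.
\end{proof}

Since $D(A_0)$ is dense and $J'\phi(A_\eps)J$ is uniformly bounded, we obtain the
following.

\begin{corollary}
If $(a_\eps)_{\eps>0}$ converges to $a_0$, then $J'\phi(A_\eps)J\to\phi(A_0)$
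strongly for $\phi\in H^\infty(\Sigma_\theta-\omega)$, and in operator norm for
$\phi\in H^\infty_{00}(\Sigma_\theta-\omega)$.
\end{corollary}

\subsection{Spectral convergence}\label{sec:spectrum}

On $H_0\oplus H_\eps$ consider
\[
 T\coloneqq\begin{pmatrix}0&-J'\\J&0\end{pmatrix},
\]
and assume $\delta\le1$. By \eqref{A2} we have $\norm{T+T^*}\le1$, so that
$\Re\iprod{(1\pm T)x}x\ge\frac12\norm x^2$. Hence $1\pm T$ is invertible with
$\norm{(1\pm T)^{-1}}\le2$. The Cayley transform
\[
 W\coloneqq(1-T)^{-1}(1+T)
\]
therefore satisfies $\norm{W^{\pm1}}\le2(1+\kappa)$. We use it to move operators
on $H_0$ and on $H_\eps$ to the common space $H_0\oplus H_\eps$, setting
\[
 \pi_0(B_0)\coloneqq W(B_0\oplus0)W^{-1},\qquad
 \pi_\eps(B_\eps)\coloneqq0\oplus B_\eps.
\]
Both maps are linear and multiplicative, preserve the rank, and satisfy
$\norm{\pi_j(B)}\lesssim\norm B$.

\begin{lemma}\label{lem:cayley}
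Let $\delta\le1$. For all $B_0\in\Lin(H_0)$ and $B_\eps\in\Lin(H_\eps)$,
\[
 \Delta(B_0,B_\eps)=(1-T)\bigl(\pi_0(B_0)-\pi_\eps(B_\eps)\bigr)(1+T).
\]
Consequently,
$\frac14\norm{\pi_0(B_0)-\pi_\eps(B_\eps)}\le\norm{\Delta(B_0,B_\eps)}
\le(1+\kappa)^2\norm{\pi_0(B_0)-\pi_\eps(B_\eps)}$.
\end{lemma}

\begin{proof}
We have $(1-T)W=1+T$ and $W^{-1}(1+T)=1-T$. The right-hand side of the identity
thus equals
\begin{multline*}
 (1+T)(B_0\oplus0)(1-T)-(1-T)(0\oplus B_\eps)(1+T)\\
 =\begin{pmatrix}B_0&B_0J'\\JB_0&JB_0J'\end{pmatrix}
 -\begin{pmatrix}J'B_\eps J&J'B_\eps\\B_\eps J&B_\eps\end{pmatrix}.\qedhere
\end{multline*}
\end{proof}

\begin{remark}
If $J'=J^*$, then $T$ is skew-adjoint and $W$ is unitary. If moreover $J$ is
unitary, then $W=T$ and $\pi_0(B_0)=0\oplus JB_0J^*$, as one would expect.
\end{remark}

What remains is classical perturbation theory on $H_0\oplus H_\eps$. From now on
the constants may also depend on $A_0$.

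\begin{theorem}\label{thm:spectrum}
Let $K\subset\varrho(A_0)$ be compact. There is $\delta_0>0$ such that for
$\delta\le\delta_0$ we have $K\subset\varrho(A_\eps)$ and
\[
 \norm{\Delta(R_0(z),R_\eps(z))}\lesssim\delta\qquad\text{for all }z\in K.
\]
\end{theorem}

\begin{proof}
Let $\delta\le1$ and $\zeta=z+\omega+1$. Since $(A_j-z)S_j=1-\zeta S_j$, we have
$z\in\varrho(A_j)$ if and only if $1-\zeta S_j$ is invertible, and then
$R_j(z)=-S_j(1-\zeta S_j)^{-1}$. The operator
$G_j\coloneqq1-\zeta\pi_j(S_j)$ is similar to the direct sum of $1-\zeta S_j$ and
an identity. So $z\in\varrho(A_j)$ if and only if $G_j$ is invertible, and in
that case
\begin{equation}\label{eq:G}
 \pi_j(R_j(z))=-\pi_j(S_j)G_j^{-1},\qquad G_j^{-1}=1-\zeta\pi_j(R_j(z)).
\end{equation}
In particular, $\norm{G_0^{-1}}\lesssim1$ on $K$. By Proposition~\ref{prp:key}
and Lemma~\ref{lem:cayley} we have
$\norm{\pi_0(S_0)-\pi_\eps(S_\eps)}\lesssim\delta$, and hence
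$\norm{G_0-G_\eps}\lesssim\delta$ on $K$. For small $\delta$, the Neumann series
shows that $G_\eps$ is invertible for all $z\in K$, with
$\norm{G_0^{-1}-G_\eps^{-1}}\lesssim\delta$. Thus $K\subset\varrho(A_\eps)$, and
\eqref{eq:G} gives
\begin{equation}\label{eq:close}
 \norm{\pi_0(R_0(z))-\pi_\eps(R_\eps(z))}\lesssim\delta\qquad(z\in K).
\end{equation}
Lemma~\ref{lem:cayley} completes the proof.
\end{proof}

\begin{theorem}\label{thm:eigenvalues}
Let $\lambda$ be an isolated point of $\sigma(A_0)$ of finite algebraic
multiplicity $n$, and let $D$ be a bounded open neighbourhood of $\lambda$ with
$\overline D\cap\sigma(A_0)=\{\lambda\}$. There is $\delta_0>0$ such that for
$\delta\le\delta_0$ the set $\sigma(A_\eps)\cap D$ consists of eigenvalues whose
algebraic multiplicities add up to $n$.
\end{theorem}

\begin{proof}
Choose an open disc $U$ around $\lambda$ with $\overline U\subset D$, and apply
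Theorem~\ref{thm:spectrum} to $K=\overline D\setminus U$. For small $\delta$ we
get $\sigma(A_\eps)\cap D\subset U$, and the Riesz projections
$P_j=\frac1{2\pi\mathrm i}\int_{\partial U}R_j(z)\,\de z$ are defined.
Integrating \eqref{eq:close} gives $\norm{\pi_0(P_0)-\pi_\eps(P_\eps)}<1$ for
small $\delta$. Two projections at distance less than $1$ have equal rank, since
each is injective on the range of the other. Hence $P_\eps$ has rank $n$, and
$\sigma(A_\eps)\cap U$ is the spectrum of the restriction of $A_\eps$ to the
$n$-dimensional range of $P_\eps$ (see \cite[Thm.~III.6.17]{Kato}).
\end{proof}

As $D$ may be chosen arbitrarily small, the two theorems have the following
consequence.

\begin{corollary}\label{cor:spectrum}
Let $(a_\eps)_{\eps>0}$ converge to $a_0$. Then each compact subset of
$\varrho(A_0)$ lies in $\varrho(A_\eps)$ for all small $\eps$, and the $n$
eigenvalues in Theorem~\ref{thm:eigenvalues} tend to $\lambda$ as $\eps\to0$.
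\end{corollary}

\begin{remark}
In \cite[Thm.~3.12]{MNP} the set $K$ is required to be connected and to meet
$\varrho(A_\eps)$, while \cite[Cor.~3.14 and Thm.~3.17]{MNP} require
$\varrho(A_0)$ to be connected. None of these assumptions was used above.
\end{remark}

\section{Shrinking tubes with Robin boundary conditions}\label{sec:tubes}

We now verify Definition~\ref{def:que} for the main example of~\cite{MNP}. Here
$0<\eps\le1$, and the constants in $\lesssim$ depend only on the unscaled
geometry, on the coefficients $\gamma_{\vx\wx}$ and on the bounds in
\eqref{eq:hyp}. For a measure space $N$, the norm of $L^2(N)$ is denoted by
$\norm[N]\cdot$.

\subsection{The metric graph model}

Consider a finite graph with vertex set $\Vx$, edge set $\Ed$ and no isolated
vertices, and identify each edge $\ed$ with an interval $I_\ed=[0,\ell_\ed]$. Let
$H_0=\bigoplus_\ed L^2(I_\ed)$, and let $\norm[1]\cdot$ be the norm of
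$\bigoplus_\ed H^1(I_\ed)$. The space $V_0$ consists of the elements of the
latter space that are continuous at the vertices. For a complex matrix
$(\gamma_{\vx\wx})$ set
\[
 a_0(f,g)=\iprod{f'}{g'}+b_0(f,g),\qquad
 b_0(f,g)=\sum_{\vx,\wx\in\Vx}\gamma_{\vx\wx}f(\wx)\overline{g(\vx)}\deg\vx.
\]
We shall use the one-dimensional Sobolev inequality
\begin{equation}\label{eq:sobolev}
 \norm[\infty]f^2\lesssim\norm f\,\norm[1]f
 \qquad\text{for }f\in\textstyle\bigoplus_\ed H^1(I_\ed).
\end{equation}

\subsection{The manifold model}

Let $X$ be a compact $(m+1)$-dimensional Riemannian manifold with boundary
$\Gamma$, glued according to the graph from compact connected vertex pieces
$X_\vx$ and cylinders $X_\ed=I_\ed\times Y_\ed$. The cross-section $Y_\ed$ is
compact and connected and has volume $1$. The cylinder carries the product metric
$\de s^2+h_\ed$, and its end at a vertex $\vx$ is part of $\partial X_\vx$. All
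pieces have Lipschitz boundary. Put $\Gamma_\vx=\Gamma\cap X_\vx$ and
$\Gamma_\ed=I_\ed\times\partial Y_\ed$. The subscripts $\Vx$ and $\Ed$ denote
unions over all vertices and all edges.

Multiplying the metric of each $X_\vx$ and each $h_\ed$ by $\eps^2$ gives the
thin manifold $X_\eps$, with boundary
$\Gamma_\eps=\Gamma_{\eps,\Vx}\cup\Gamma_{\eps,\Ed}$. On
$V_\eps=H^1(X_\eps)\subset H_\eps=L^2(X_\eps)$ let
\[
 a_\eps(u,v)=\int_{X_\eps}\iprod{\de u}{\de v}
 +\int_{\Gamma_\eps}\beta_\eps u\bar v
 +\int_{\Gamma_\eps\times\Gamma_\eps}\gamma_\eps(x,y)u(y)\overline{v(x)}.
\]
(The variables of the kernel are ordered like the indices of
$\gamma_{\vx\wx}$.) The assumptions of~\cite{MNP} are that $\gamma_\eps$ vanishes
outside $\Gamma_\Vx^2\cup\Gamma_\Ed^2$ and that
\begin{subequations}\label{eq:hyp}
\begin{gather}
 \norm[L^\infty(\Gamma_\Vx)]{\beta_\eps}
 +\norm[\Gamma_{\eps,\Vx}^2]{\gamma_\eps}\lesssim1,\qquad
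 \norm[L^\infty(\Gamma_\Ed)]{\beta_\eps}
 +\norm[\Gamma_{\eps,\Ed}^2]{\gamma_\eps}\lesssim\eps^{3/2},\label{H1}\\
 \Bigl|\delta_{\vx\wx}\int_{\Gamma_\vx}\beta_\eps
 +\eps^m\int_{\Gamma_\vx\times\Gamma_\wx}\gamma_\eps
 -\gamma_{\vx\wx}\deg\vx\Bigr|\lesssim\eps^{1/2}
 \qquad(\vx,\wx\in\Vx).\label{H2}
\end{gather}
\end{subequations}
Here $\delta_{\vx\wx}$ is the Kronecker symbol, and the integrals in \eqref{H2}
refer to the unscaled metric.

From now on we represent a function on $X_\eps$ by $\eps^{m/2}$ times that
function, regarded on the fixed manifold $X$. In this representation
$V_\eps=H^1(X)$ as a set, and
\[
 \norm u^2=\norm[X_\Ed]u^2+\eps\norm[X_\Vx]u^2,\qquad
 \norm[V_\eps]u^2=\norm u^2+q_\eps(u,u),
\]
where $q_\eps$ is the principal part of $a_\eps$, given by
\[
 q_\eps(u,u)=\norm[X_\Ed]{\partial_su}^2+\eps^{-2}\norm[X_\Ed]{\de_Yu}^2
 +\eps^{-1}\norm[X_\Vx]{\de u}^2.
\]
Write $a_\eps=q_\eps+b_\eps$ and $b_\eps=b_{\eps,\Vx}+b_{\eps,\Ed}$, according to
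the two parts of the boundary. Their measures scale with $\eps^m$ and
$\eps^{m-1}$, respectively, so \eqref{H1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:b}
 |b_{\eps,\Vx}(u,v)|\lesssim\norm[\Gamma]u\norm[\Gamma]v,\qquad
 |b_{\eps,\Ed}(u,v)|\lesssim\eps^{1/2}\norm[\Gamma]u\norm[\Gamma]v.
\end{equation}

\subsection{The identification operators}

We use the operators of~\cite{Post,MNP}, except that an affine function replaces
the cut-off functions in $J_1'$. Let $Jf$ equal $f_\ed(s)$ on $X_\ed$ and $0$ on
$X_\vx$. Then $J$ is an isometry, and $J'\coloneqq J^*$ takes the mean over each
cross-section. This mean commutes with $\partial_s$, so
$\norm[1]{J'u}\le\norm[V_\eps]u$. For $f\in V_0$ let $J_1f$ equal $f_\ed(s)$ on
$X_\ed$ and $f(\vx)$ on $X_\vx$. Then $J_1f\in V_\eps$, and by \eqref{H2}
\begin{equation}\label{eq:J1}
\begin{gathered}
 \norm{(J-J_1)f}\lesssim\eps^{1/2}\norm[\infty]f,\qquad
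 \norm[\Gamma]{J_1f}\lesssim\norm[\infty]f,\\
 |b_{\eps,\Vx}(J_1f,J_1g)-b_0(f,g)|
 \lesssim\eps^{1/2}\norm[\infty]f\norm[\infty]g
\end{gathered}
\end{equation}
for $f,g\in V_0$. Finally, for $u\in V_\eps$ let $u_\vx$ be the mean of $u$ over
$X_\vx$. We set $J_1'u\coloneqq J'u+c$, where $c$ is affine on each edge and is
chosen such that $J_1'u$ takes the value $u_\vx$ at each vertex $\vx$. Thus
$J_1'u\in V_0$.

The following lemma contains all the analysis on the manifold.

\begin{lemma}\label{lem:approx}
Let $u\in V_\eps$, $p=J_1'u$ and $c=p-J'u$. Then
\[
 \norm[1]c+\norm{u-J_1p}+\norm[\Gamma]{u-J_1p}\lesssim\eps^{1/2}\norm[V_\eps]u.
\]
In particular, $\norm[V_0]p\lesssim\norm[V_\eps]u$.
\end{lemma}

\begin{proof}
We apply the Poincar\'e and trace inequalities on $X_\vx$, and on $Y_\ed$ for
almost every $s$. This gives
\begin{align*}
 \norm[X_\vx]{u-u_\vx}+\norm[\partial X_\vx]{u-u_\vx}
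 &\lesssim\norm[X_\vx]{\de u}\le\eps^{1/2}\norm[V_\eps]u,\\
 \norm[X_\ed]{u-(J'u)_\ed}+\norm[\Gamma_\ed]{u-(J'u)_\ed}
 &\lesssim\norm[X_\ed]{\de_Yu}\le\eps\norm[V_\eps]u.
\end{align*}
The value of the affine function $c_\ed$ at an endpoint $\vx$ is the mean of
$u_\vx-u$ over the corresponding end of $X_\ed$, which lies in $\partial X_\vx$.
So the first line bounds $\norm[1]c$. It remains to note that $u-J_1p$ equals
$u-u_\vx$ on $X_\vx$ and $u-(J'u)_\ed-c_\ed$ on $X_\ed$.
\end{proof}

\begin{theorem}\label{thm:tubes}
Under the above assumptions there is $\eps_0>0$ such that
$(a_\eps)_{\eps\in[0,\eps_0]}$ is equi-elliptic, and $a_\eps$ is
$\delta_\eps$-$1$-quasi-unitarily equivalent to $a_0$ with
$\delta_\eps=\mathrm O(\eps^{1/2})$. In particular,
Theorems~\ref{thm:calculus}, \ref{thm:spectrum} and~\ref{thm:eigenvalues} and
Corollary~\ref{cor:spectrum} apply.
\end{theorem}

\begin{proof}
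Let $u$, $p$ and $c$ be as in Lemma~\ref{lem:approx}. That lemma, \eqref{eq:J1}
and \eqref{eq:sobolev} yield
\begin{equation}\label{eq:trace}
 \norm[\Gamma]u^2\lesssim\norm[\infty]{J'u}^2+\eps\norm[V_\eps]u^2
 \lesssim\norm u\,\norm[V_\eps]u+\eps\norm[V_\eps]u^2.
\end{equation}
By \eqref{eq:b}, the forms are therefore uniformly bounded, and for some $C$
\[
 |b_\eps(u,u)|\le C\norm u\,\norm[V_\eps]u+C\eps\norm[V_\eps]u^2
 \le\bigl(\tfrac14+C\eps\bigr)\norm[V_\eps]u^2+C^2\norm u^2.
\]
Both statements also hold for $\eps=0$, by \eqref{eq:sobolev}. This proves
equi-ellipticity with $c_V=1$, $\alpha=1/2$, $\omega=1+C^2$ and
$\eps_0=\min\{1,1/(4C)\}$.

Conditions \eqref{A2} and \eqref{A4} and the identity $J'J=1$ hold by
construction, and \eqref{A1} follows from \eqref{eq:J1}, \eqref{eq:sobolev} and
Lemma~\ref{lem:approx}. Since $JJ'$ is the orthogonal projection onto the range
of $J$,
\[
 \norm{u-JJ'u}\le\norm{u-J_1p}+\norm{(J_1-J)p}\lesssim\eps^{1/2}\norm[V_\eps]u,
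\]
which gives \eqref{A3}. Finally, for $f\in V_0$ we have
$q_\eps(J_1f,u)=\iprod{f'}{(J'u)'}=\iprod{f'}{p'-c'}$, and hence
\begin{align*}
 a_\eps(J_1f,u)-a_0(f,p)
 ={}&-\iprod{f'}{c'}+b_{\eps,\Ed}(J_1f,u)+b_{\eps,\Vx}(J_1f,u-J_1p)\\
 &+\bigl(b_{\eps,\Vx}(J_1f,J_1p)-b_0(f,p)\bigr).
\end{align*}
By Lemma~\ref{lem:approx}, \eqref{eq:sobolev} and
\eqref{eq:b}--\eqref{eq:trace}, each of the four terms is
$\lesssim\eps^{1/2}\norm[V_0]f\norm[V_\eps]u$ in modulus. This is \eqref{A5}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Boegli}
S.~B\"ogli, \emph{Convergence of sequences of linear operators and their
spectra}, Integral Equations Operator Theory \textbf{88} (2017), 559--599.

\bibitem{Haase}
M.~Haase, \emph{The functional calculus for sectorial operators}, Operator
Theory: Advances and Applications, vol.~169, Birkh\"auser, Basel, 2006.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, Classics in
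Mathematics, Springer, Berlin, 1995.

\bibitem{MNP}
D.~Mugnolo, R.~Nittka and O.~Post, \emph{Norm convergence of sectorial operators
on varying Hilbert spaces}, Oper. Matrices \textbf{7} (2013), 955--995;
arXiv:1007.3932. Statement numbers refer to the arXiv version.

\bibitem{Post}
O.~Post, \emph{Spectral convergence of quasi-one-dimensional spaces}, Ann. Henri
Poincar\'e \textbf{7} (2006), 933--973.

\bibitem{PZ1}
O.~Post and S.~Zimmer, \emph{Generalised norm resolvent convergence: comparison
of different concepts}, J. Spectr. Theory \textbf{12} (2022), 1459--1506.

\bibitem{PZ2}
O.~Post and S.~Zimmer, \emph{Distances between operators acting on different
Hilbert spaces}, arXiv:2412.13165 (2024).

\bibitem{Roesler}
F.~R\"osler, \emph{A note on spectral convergence in varying Hilbert spaces},
arXiv:1812.02525 (2018).

\bibitem{TWXZ}
G.~Teschl, Y.~Wang, B.~Xie and Z.~Zhou, \emph{On generalized strong and norm
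resolvent convergence}, arXiv:2601.10476 (2026).

\end{thebibliography}

\end{document}
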